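\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ha}{{\hat\alpha}}
\newcommand{\hb}{{\hat\beta}}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{2cm}
\textbf{\Large Flat Currents of the Complete Green-Schwarz\\[0.4cm]
Superstrings in $AdS_3\times S^3\times T^4$, $AdS_2\times S^2\times T^6$\\[0.4cm]
and other symmetric backgrounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}

\centerline{\textbf{Abstract}}\vspace{0.5cm}
We construct one-parameter families of flat currents for ten-dimensional Green-Schwarz superstrings that are not supercoset models. The currents are flat to all orders in all 32 fermions, and $\kappa$-symmetry is not fixed. We first show that, in any bosonic type II background, flat currents are equivalent to solutions of five component equations, which are a non-abelian version of the Killing vector and Killing spinor equations. We then solve these equations for every supersymmetric symmetric $AdS$ background with RR flux only, and for $AdS_3\times S^3\times T^4$ and $AdS_3\times S^3\times S^3\times S^1$ with any mixture of RR and NSNS three-form flux. In the pure RR case we also show that the standard bosonic currents have no such extension when supersymmetry is absent.
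\end{titlepage}

\section{Introduction}

Bena, Polchinski and Roiban found that the Green-Schwarz (GS) superstring in $AdS_5\times S^5$ has a one-parameter family of flat currents, and hence infinitely many nonlocal charges \cite{BPR}. Chen, He, Zhang and Song obtained such families for the $AdS_5\times S^1$ and $AdS_3\times S^3$ supercosets \cite{CHZS}. The construction needs only a $\mathbb{Z}_4$ grading \cite{Young,ADMO}. It has been applied to the cosets that underlie $AdS_3/CFT_2$ \cite{BSZ}, and extended to mixed RR and NSNS flux \cite{CZ}.

A supercoset has one fermion for each unbroken supersymmetry, while the critical string has 32. In $AdS_3\times S^3\times T^4$ the coset model is reached by a $\kappa$-gauge that is not available for all string configurations. In $AdS_2\times S^2\times T^6$ there are 24 non-coset fermions, and no $\kappa$-gauge removes them all. Flat currents for the complete string were constructed to second order in the fermions in \cite{SW,STWZ,SuW,W14}, the last of which allows mixed flux. They were extended to all orders in the coset fermions, but still to second order in the others, in \cite{CSW}. Wulff reached the same order for all supersymmetric symmetric spaces with RR flux \cite{W15}. Beyond this order the published results that we know concern truncations or partial gauges of the $AdS_4\times\mathbb{CP}^3$ string \cite{SW,Uv}. It was expected in \cite{W14} that higher orders bring no obstruction, but a direct calculation is hard, since in general even the action is known only in a $\theta$-expansion \cite{W13}.

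In this paper we remove the restriction on the order. Our results are the following.
\begin{itemize}
\item[(I)] In any bosonic type II background, on-shell flat connections of the form (\ref{L}) correspond one-to-one, up to gauge transformations, to solutions of the equations (\ref{E1})--(\ref{E5}) on ordinary spacetime.
\item[(II)] Let the background be $AdS_d\times\mathcal N$, with $d\geq2$ and $\mathcal N$ a Riemannian symmetric space, supported by parallel RR fluxes with constant dilaton and no NSNS flux. The standard flat currents of the bosonic string extend to the complete superstring, in the form (\ref{L}), if and only if the background preserves some supersymmetry.
\item[(III)] The complete superstrings in $AdS_3\times S^3\times T^4$ and $AdS_3\times S^3\times S^3\times S^1$ have a one-parameter family of flat currents for every mixture of RR and NSNS three-form flux.
\end{itemize}
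Result (II) covers in particular $AdS_2\times S^2\times T^6$ and $AdS_2\times S^2\times S^2\times T^4$. Result (III) contains the ten-dimensional completion of the $AdS_3\times S^3$ model of \cite{CHZS}.

The method does not need the $\theta$-expansion of the background. Flatness turns out to be two mutually anticommuting copies of the constraints of ten-dimensional super Yang-Mills theory. Mikhailov found this structure in the Lax pair of the $AdS_5\times S^5$ pure spinor string \cite{Mikh}, and Berkovits had related nonlocal charges to cohomology at ghost number two \cite{Berk}. For one copy in flat space, the equivalence of the constraints with component equations is due to Witten and to Harnad and Shnider \cite{Witten,HS}, and it can be organized by pure spinor cohomology \cite{CNT,Ced}. We use the same cohomology for two copies in a curved superspace.

The plan is as follows. Section 2 describes the superspace and the connections that we consider. Section 3 proves (I), section 4 proves (II), and section 5 proves (III). Section 6 discusses what is left open. Appendix A collects our conventions, and appendix B derives the component equations.

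\section{Type II superspace}

Take any solution of type IIA or IIB supergravity with vanishing fermions. We use its superspace in the form given in \cite{W13,TW}. The spinor index $A=(\alpha,\ha)$ runs over two Majorana-Weyl spinors, also labelled $1$ and $2$. Their relative chirality will play no role. We use normal coordinates $\theta^A$, and a bar $|$ means $\theta=0$. Then $\nabla_A$ equals $\partial/\partial\theta^A$ plus terms that do not lower the degree in $\theta$, and $(\nabla_aX)|$ is the Levi-Civita derivative of $X|$.

\subsection{Covariant derivatives}

The supergravity constraints of \cite{W13,TW} read
\begin{align}
\{\nabla_A,\nabla_B\}&=\ri\gamma^a_{AB}\nabla_a-T_{AB}{}^C\nabla_C+\cR_{AB}\,,\nonumber\\
[\nabla_a,\nabla_A]&=(M_a)^B{}_A\nabla_B+\cR_{aA}\,,\qquad
[\nabla_a,\nabla_b]=-\psi_{ab}^A\nabla_A+\cR_{ab}\,.\label{alg}
\end{align}
Here $\gamma^a_{AB}$ is block diagonal, the $\cR$'s are Lorentz generators, $\psi_{ab}$ is the gravitino field strength, and
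\begin{equation}
M_a=h_a\sigma+\cS\gamma_a\,,\qquad h_a=\tfrac18H_{abc}\gamma^{bc},\qquad
\cS=\begin{pmatrix}0&s\\ \tilde s&0\end{pmatrix},\qquad \tilde s=-s^T ,
\end{equation}
with $\sigma=\mathrm{diag}(1,-1)$. The bispinor $\cS$ contains the RR field strengths. The only components of $T_{AB}{}^C$ are
\begin{equation}
T_{\alpha\beta}{}^\gamma=2\delta^\gamma_{(\alpha}\chi_{\beta)}-\gamma^a_{\alpha\beta}(\gamma_a\chi)^\gamma
\end{equation}
and its hatted copy, where $\chi$ is the dilatino. We shall also need
\begin{align}
&(\cR_{AB})_{cd}=-2\ri(\gamma_dM_c)_{(AB)}\,,\qquad
(\cR_{A(a})_{b)c}=-\ri(\gamma_{(a}\psi_{b)c})_A\,,\label{curv}\\
&\nabla_\alpha\chi_\beta=\tfrac{\ri}{2}(\slashed\partial\phi)_{\alpha\beta}-\tfrac{\ri}{24}\slashed H_{\alpha\beta}+\chi_\alpha\chi_\beta\,,\label{dchi}\\
&\epsilon^A\nabla_A\chi|=\tfrac{\ri}{2}\Delta\epsilon\,,\qquad \epsilon^A\nabla_A\psi_{ab}|=U_{ab}\epsilon\,,\label{susy}
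\end{align}
where $\phi$ is the dilaton and
\begin{equation}
\Delta=\slashed\partial\phi-\tfrac1{24}\slashed H\sigma+\gamma^aM_a\,,\qquad
U_{ab}=[\nabla_a+M_a,\nabla_b+M_b]\,.
\end{equation}
A Killing spinor obeys $(\nabla_a+M_a)\epsilon=0$ and $\Delta\epsilon=0$. For constant $\phi$ and parallel $H$, the equations of the metric and the $B$-field combine into
\begin{equation}
\mathrm{Ric}_{ab}-\tfrac14H_{acd}H_b{}^{cd}+\tr(\gamma_bs\gamma_a\tilde s)=0\,.\label{Einstein}
\end{equation}

Let $E^a_\pm$ and $E^A_\pm=(E^1_\pm,E^2_\pm)$ be the pulled-back supervielbeins along the null directions of the worldsheet metric. The equations of motion of the GS string, eq.~(4.4) of \cite{W15}, are
\begin{align}
&\cE^a\equiv\nabla_-E^a_++\tfrac12H^a{}_{bc}E^b_+E^c_--\ri E^1_-\gamma^aE^1_+=0\,,\nonumber\\
&\slashed E_+E^1_-=0\,,\qquad \slashed E_-E^2_+=0\,,\label{eom}
\end{align}
and the Virasoro constraints say that $E^a_+$ and $E^a_-$ are null.

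\subsection{Connection 1-forms}

Let $\fg$ be a finite-dimensional complex Lie superalgebra. We consider worldsheet connections
\begin{equation}
L_+=E_+^A\cA_A+E_+^a\cA^1_a\,,\qquad L_-=E_-^A\cA_A+E_-^a\cA^2_a\,,\label{L}
\end{equation}
whose coefficients are $\fg$-valued superfields. Equivalently, $L$ is a combination of $E^A$, $E^a$ and $*E^a$, as in \cite{BPR,CHZS}. We call $L$ \emph{flat on shell} if its curvature vanishes as an algebraic consequence of (\ref{eom}) and the Virasoro constraints.

Such an $L$ defines two superspace connections, with $\cD_A=\nabla_A+\cA_A$ and $\cD^i_a=\nabla_a+\cA^i_a$, $i=1,2$. They obey (\ref{alg}) with field strengths $F^i$ added on the right. Put $V_a=\cA^1_a-\cA^2_a$. Then
\begin{equation}
F^2_{AB}-F^1_{AB}=\ri\gamma^a_{AB}V_a\,,\qquad F^2_{aA}-F^1_{aA}=\cD_AV_a\,.\label{diff}
\end{equation}
We define the spinors $W^A=(W^1,W^2)$ by
\begin{equation}
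W^A=-\tfrac{\ri}{10}(\gamma^a)^{AB}\cD_BV_a\,,
\end{equation}
and we call $\cA^i_a|$ and $W^A|$ the \emph{component fields} of $L$.

All our equations have a \emph{mirror} symmetry. It exchanges the two types of spinor index and acts by $\cA^1_a\leftrightarrow\cA^2_a$, $W^1\leftrightarrow-W^2$, $s\leftrightarrow\tilde s$ and $H\to-H$.

\section{Flat currents of the GS superstring in a general background}

The curvature $F_{+-}=\partial_+L_--\partial_-L_++[L_+,L_-]$ is
\begin{align}
F_{+-}={}&E_-^BE_+^AF^2_{AB}+E_+^aE_-^BF^1_{aB}-E_-^aE_+^BF^2_{aB}\nonumber\\
&+E^a_+E^b_-(F^2_{ab}-\cD^2_bV_a)-(\nabla_-E^a_+)V_a\,.\label{F+-}
\end{align}
Eliminate $\nabla_-E^a_+$ with (\ref{eom}). If $L$ is flat on shell, the part quadratic in $E^A_\pm$ must vanish by itself. The spinors $E^1_+$ and $E^2_-$ are unconstrained. The spinors $E^1_-$ and $E^2_+$ lie in the kernels of $\slashed E_+$ and $\slashed E_-$, and these kernels span all spinors as the null vectors vary. Hence
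\begin{equation}
F^1_{\alpha\beta}=0\,,\qquad F^1_{\alpha\hb}=F^2_{\alpha\hb}=0\,,\qquad F^2_{\ha\hb}=0\,.\label{con}
\end{equation}
Conversely, (\ref{con}) implies the superfield identities (\ref{B1}) and (\ref{B5}) of appendix B. Inserting them in (\ref{F+-}) gives, off shell,
\begin{equation}
F_{+-}=-\cE^aV_a-\ri E^1_-\slashed E_+W^1-\ri E^2_+\slashed E_-W^2 .\label{offshell}
\end{equation}
So $L$ is flat on shell if and only if (\ref{con}) holds.

\subsection{Component equations}

Appendix B shows that (\ref{con}) implies the following equations at $\theta=0$:
\begin{align}
&F^1_{ab}-\cD^1_aV_b+\tfrac12H_{abc}V^c=0\,,\label{E1}\\
&\cD^2_aW^1+h_aW^1+s\gamma_aW^2=0\,,\label{E2}\\
&\gamma^a[V_a,W^1]=(\Delta W)^1\,,\label{E3}\\
&\ri\{W^1,W^2\}=V^a\nabla_as+\tfrac14(\cD^1_cV_d)\,\gamma^{cd}s-\tfrac14(\cD^2_cV_d)\,s\gamma^{cd},\label{E4}\\
&(\cD^{1a}-2\partial^a\phi)F^1_{ab}-\tfrac12H_b{}^{cd}F^1_{cd}
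=\tr(\gamma_bs\slashed V\tilde s)-\ri(\gamma_b)_{\alpha\beta}\{W^{1\alpha},W^{1\beta}\}\,.\label{E5}
\end{align}
Equations (\ref{E2}), (\ref{E3}) and (\ref{E5}) are always understood to include their mirror images. The other two are their own mirrors. For abelian $\fg$ these equations make $V$ a Killing vector and $W$ a Killing spinor.

Give $\nabla_A$ dimension $\frac12$, and write $\mathbf E_k$ for the list of left sides minus right sides of the equations of dimension $1+k/2$. Thus $\mathbf E_2$ is (\ref{E1}), $\mathbf E_3$ is (\ref{E2}) and (\ref{E3}), and $\mathbf E_4$ is (\ref{E4}) and (\ref{E5}). The numbers of components are
\begin{equation}
n_2=100\,,\qquad n_3=2(160+16)=352\,,\qquad n_4=256+2\cdot10=276\,.\label{nk}
\end{equation}

Result (I) is the converse statement:
\begin{quote}
\emph{Every solution of (\ref{E1})--(\ref{E5}) is the set of component fields of a connection (\ref{L}) that is flat on shell. This connection is unique up to a gauge transformation equal to $1$ at $\theta=0$. It can be chosen to depend polynomially on the component fields and their derivatives.}
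\end{quote}

\subsection{Construction of the flat currents}

\paragraph{Cohomology.} Let $\mathcal P$ be the ring of polynomials in commuting variables $\lambda^A$, modulo the twenty quadrics $\lambda^1\gamma^a\lambda^1$ and $\lambda^2\gamma^a\lambda^2$. The operator $\delta=\lambda^A\partial/\partial\theta^A$ acts on polynomials in $\theta$ with coefficients in $\mathcal P$, and $\delta^2=0$. Let $\cH^p_k$ be its cohomology in degree $p$ in $\lambda$ and degree $k$ in $\theta$.

For a single spinor this is the Koszul homology of the pure spinor cone, which is known (\cite{GKR}; table 1 of \cite{Ced}). It is nonzero exactly for $(p,k)=(0,0)$, $(1,1)$, $(1,2)$, $(2,3)$, $(2,4)$, $(3,5)$, with dimensions $1,10,16,16,10,1$. Our complex is the tensor product of two copies. By the K\"unneth formula its only nonzero groups with $p\leq2$ have dimensions
\begin{equation}
\begin{array}{c|cccccc}
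&\cH^0_0&\cH^1_1&\cH^1_2&\cH^2_2&\cH^2_3&\cH^2_4\\ \hline
\dim&1&20&32&100&352&276
\end{array}\label{table}
\end{equation}
The last three numbers agree with (\ref{nk}). We now show that these three groups are exactly the equations $\mathbf E_k$.

\paragraph{The obstruction.} Let $\cA_A$ be arbitrary. Since
\begin{equation}
F^i_{AB}=2\nabla_{(A}\cA_{B)}+\{\cA_A,\cA_B\}+T_{AB}{}^C\cA_C-\ri\gamma^a_{AB}\cA^i_a\,,
\end{equation}
we can define $\cA^1_a$ and $\cA^2_a$ by requiring $F^1_{\alpha\beta}$ and $F^2_{\ha\hb}$ to be $\gamma$-traceless. What remains of (\ref{con}) is the equation $\Omega=0$, where
\begin{equation}
\Omega=\tfrac12\lambda^A\lambda^BF^i_{AB}
\end{equation}
has coefficients in $\mathcal P$ and does not depend on $i$.

Suppose that $\Omega=\Omega_k+O(\theta^{k+1})$, with $\Omega_k$ of degree $k$ in $\theta$. Contract the Jacobi identity for three $\cD_A$ with three $\lambda$'s. The terms with $\gamma^a_{AB}$ vanish in $\mathcal P$. Also $\lambda^\alpha\lambda^\beta T_{\alpha\beta}{}^\gamma=2(\lambda^1\chi^1)\lambda^\gamma$ in $\mathcal P$, so the torsion terms are linear in the components of $\Omega$. The lowest order in $\theta$ is therefore
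\begin{equation}
\delta\Omega_k=0\,.
\end{equation}
Adding to $\lambda^A\cA_A$ a term $a_{k+1}$ of degree $k+1$ in $\theta$ changes $\Omega$ by $\delta a_{k+1}+O(\theta^{k+1})$. So we can remove $\Omega_k$ whenever its class in $\cH^2_k$ vanishes at every point $x$. For $k\geq2$ this does not change the component fields.

\paragraph{The first two orders.} Given component fields, start from $\cA_\alpha=\frac{\ri}{2}(\gamma^a\theta^1)_\alpha\,\cA^1_a|$ and its mirror. This gives the required $\cA^i_a|$, and $\Omega=O(\theta)$. Since $\cH^2_1=0$, we can remove $\Omega_1$. By the Fierz identity,
\begin{equation}
a_\alpha=-\tfrac13(\gamma^a\theta^1)_\alpha\,(\theta^1\gamma_aw)
\quad\Longrightarrow\quad 2\partial_{(\alpha}a_{\beta)}=-\gamma^a_{\alpha\beta}\,(\theta^1\gamma_aw)\,.
\end{equation}
Thus $\lambda^\alpha a_\alpha$ is closed, and adding it shifts $W^1|$ by $w$. Using this term and its mirror we obtain the required $W^A|$, with $\Omega=O(\theta^2)$.

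We have also shown that the maps $\cH^1_1\to\{\cA^i_a|\}$ and $\cH^1_2\to\{W^A|\}$ are onto. They are well defined, because an exact term is the leading part of a gauge transformation that is trivial at $\theta=0$. By (\ref{table}) they are isomorphisms.

\paragraph{Orders two, three and four.} We claim that for $k=2,3,4$ there is a linear map $\ell_k$, independent of the background and of $\fg$, such that
\begin{equation}
\Omega=\Omega_k+O(\theta^{k+1})\quad\Longrightarrow\quad \mathbf E_k=\ell_k(\Omega_k)\,.\label{ell}
\end{equation}
To see this, repeat the derivation of appendix B without setting $\Omega=0$. Each step is a Jacobi identity, a covariant differentiation, a multiplication by a covariant field, or linear algebra with constant coefficients. Each step is homogeneous in dimension. So $\mathbf E_k$ is the value at $\theta=0$ of a sum of terms of dimension $1+k/2$, each containing a string of covariant derivatives acting on $\Omega$.

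The dimension of $\Omega$ is $1$, and all other covariant fields have positive dimension. A string of fewer than $k$ derivatives gives zero at $\theta=0$. A term with at least $k$ derivatives must have exactly $k$ of them, all spinorial, and a numerical coefficient. It then equals a fixed combination of the derivatives $\partial_\theta^k\Omega_k$. This proves (\ref{ell}).

Next we show that, on closed elements, the kernel of $\ell_k$ consists of the exact ones. Since $\ell_k$ is universal, we may study it in flat superspace with any $\fg$. First take $\fg$ abelian and $\lambda^A\cA_A=a_{k+1}$ with constant coefficients. The component fields vanish and $\Omega_k=\delta a_{k+1}$. Hence $\ell_k$ vanishes on exact elements, and it induces a map $\cH^2_k\to\mathbb C^{n_k}$.

It remains to prove that this map is onto, for then (\ref{nk}) and (\ref{table}) make it an isomorphism. We use induction on $k$. Let $\fg$ be two-step nilpotent, and let the nonzero component fields be constants equal to its generators. We take the following brackets to be linearly independent, apart from graded symmetry, and all others to vanish:
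\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|l}
$k$&generators&brackets&components of $\mathbf E_k$\\ \hline
2&$\cA^i_a$&$[\cA^1_a,\cA^2_b]$&$[\cA^1_a,\cA^2_b]$\\
3&$\cA^i_a,\ W^A$&$[\cA^i_a,W^A]$&$[\cA^2_a,W^1],\ [\cA^1_a,W^2],\ \gamma^a[V_a,W^i]$\\
4&$W^A$&$\{W^A,W^B\}$&$\{W^1,W^2\},\ (\gamma_b)_{\alpha\beta}\{W^{i\alpha},W^{i\beta}\}$
\end{tabular}
\end{center}
In each row $\mathbf E_j=0$ for $j<k$. By the induction hypothesis we can therefore reach $\Omega=O(\theta^k)$ with these component fields. In each row the $n_k$ components of $\mathbf E_k$ are linearly independent elements of $\fg$. By (\ref{ell}), no linear relation can hold on the image of $\ell_k$, so $\ell_k$ is onto.

\paragraph{All orders.} Return to a general background and a solution of (\ref{E1})--(\ref{E5}). For $k=2,3,4$ in turn, $\ell_k(\Omega_k)=\mathbf E_k=0$, so $\Omega_k$ is exact and can be removed. For $k\geq5$ it can be removed because $\cH^2_k=0$. Explicitly, fix a linear right inverse $\delta^{-1}$ of $\delta$ on its image, and at each step add
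\begin{equation}
a_{k+1}=-\delta^{-1}\Omega_k\,.\label{rec}
\end{equation}
There are 32 variables $\theta$, so the recursion ends with $\Omega=0$. Each step is polynomial in the component fields and their derivatives.

For uniqueness, let two solutions of (\ref{con}) have the same component fields, and let their difference be $a_k+O(\theta^{k+1})$. Then $\delta a_k=0$. The class of $a_k$ vanishes: for $k=1,2$ because the component fields agree, and otherwise because $\cH^1_k=0$. So $a_k=\delta\Lambda_{k+1}$, and a gauge transformation with parameter $\Lambda_{k+1}$ removes it. Iterating proves (I). Since $\cH^0_k=0$ for $k>0$, the resulting gauge transformation is unique, so local solutions glue together.

A family of component fields that are Laurent polynomials in $z$ thus gives a family $L(z)$ with the same property. The eigenvalues of its monodromy around a closed string are conserved. They are also $\kappa$-invariant: a $\kappa$-transformation can be switched off at later times, where the charges may equally well be evaluated.

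\section{Flat currents in symmetric RR backgrounds}

Let the background be $AdS_d\times\mathcal N$ as in (II), so that $H=0$, $\phi$ is constant and $\nabla s=0$. Then
\begin{equation}
M_a=\cS\gamma_a\,,\qquad\Delta=\gamma^aM_a\,,\qquad U_{ab}=\slashed\cR_{ab}+[M_a,M_b]\,.
\end{equation}
Let $\mathfrak h$ be the holonomy algebra, and $\mathfrak h\oplus\mathfrak p$ the algebra of transvections, with generators $P_a\in\mathfrak p$ and $[P_a,P_b]=-\cR_{ab}$. In a coset frame the Levi-Civita connection $\omega$ takes values in $\mathfrak h$, and $\omega+e^aP_a$ is flat. The standard flat currents of the bosonic string are
\begin{equation}
\cA^1_a=\omega_a+z^2P_a\,,\qquad\cA^2_a=\omega_a+z^{-2}P_a\,,\qquad V_a=vP_a\,,\qquad v\equiv z^2-z^{-2}.\label{bos}
\end{equation}
Define the $\mathfrak h$-valued spinor matrix $\varrho=\frac14\gamma^{ab}[P_a,P_b]$. By the pair symmetry of the Riemann tensor its Lorentz components are $\varrho_{cd}=-\slashed\cR_{cd}$. Since $s$ is parallel, $\varrho s=s\varrho$. The right side of (\ref{E4}) is therefore
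\begin{equation}
v\,(z^2\varrho s-z^{-2}s\varrho)=v^2\varrho s\,.\label{rhs}
\end{equation}

\subsection{Construction of the graded generators}

Let $\bK$ be the space of values of real Killing spinors at a base point. It is the largest subspace that is annihilated by $\Delta$ and $U_{ab}$ and preserved by $M_a$ and $\mathfrak h$. The matrix $\sigma$ commutes or anticommutes with all these operators, so $\bK=\bK^1\oplus\bK^2$. We first show that
\begin{equation}
\bK\neq0\quad\Longrightarrow\quad \mathrm{Im}\,\cS\subset\bK\,.\label{ImS}
\end{equation}
A condition of this kind is among the assumptions of \cite{W14}.

Grade spinors by their weight $\pm\frac12$ under the boost in the $01$-plane of $AdS_d$. This boost is a nonzero multiple of $\cR_{01}$, so it preserves $\cS$ and each $\bK^i$. In a null basis $e_\pm$ of this plane, $M_\pm$ shift the weight by $\pm1$, while $M_j$ with $j=2,\dots,9$ preserve it. All $M_a$ exchange $\bK^1$ and $\bK^2$. On $\bK$ the commutator $[M_+,M_-]$ equals $-\slashed\cR_{+-}$, which is invertible. So no nonzero element of $\bK$ is killed by both $M_+$ and $M_-$. In particular both $\bK^i$ are nonzero.

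Suppose that $\bK^2$ has only weight $+\frac12$. An element of $\bK^1$ of weight $+\frac12$ would be killed by both $M_\pm$, so $\bK^1$ has only weight $-\frac12$. For $0\neq\epsilon\in\bK^2$ we then have $M_+\epsilon=M_j\epsilon=0$ and $M_-\epsilon\neq0$. Hence $\Delta\epsilon$ is a nonzero multiple of $\gamma_+M_-\epsilon$. This does not vanish, because $\gamma_+$ is injective on weight $-\frac12$, and we have a contradiction. The other cases are the same, so each $\bK^i$ contains both weights.

For a nonzero real $\epsilon$ of definite weight, the eight spinors $\gamma_j\epsilon$ are linearly independent, since $(u^j\gamma_j)^2=|u|^2$. They span an entire weight space. So the spinors $\gamma_j\epsilon$ with $\epsilon\in\bK$ span all 32 dimensions, and $\cS\gamma_j\epsilon=M_j\epsilon\in\bK$ gives (\ref{ImS}).

Now assume $\bK\neq0$. Let $\fg$ be the complexification of $\mathfrak h\oplus\mathfrak p\oplus\mathrm{Im}\,\cS$, with odd generators $Q_\epsilon$, the natural action of $\mathfrak h$, and
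\begin{equation}
[P_a,Q_\epsilon]=Q_{M_a\epsilon}\,,\qquad
\{Q_\epsilon,Q_\eta\}=\ri(\epsilon\gamma^a\eta)P_a-\epsilon^A\eta^B\cR_{AB}\,.
\end{equation}
This is a subalgebra of the $\mathbb Z_4$-graded superisometry algebra of \cite{W15}. Its Jacobi identities are those of (\ref{alg}) at $\theta=0$, with spinor arguments in $\bK$. Indeed, terms with derivatives of torsions or curvatures drop out, because the bosonic fields are parallel and the variations (\ref{susy}) vanish.

The rows of $\cS$ lie in $\mathrm{Im}\,\cS$, so $\Xi^A=\cS^{AB}Q_B$ is well defined. Using (\ref{curv}) we find
\begin{equation}
[P_a,\Xi]=-M_a\Xi\,,\qquad\Delta\Xi=0\,,\qquad
\{\Xi^1,\Xi^1\}=-\ri s\slashed P\tilde s\,,\qquad\{\Xi^1,\Xi^2\}=\ri\varrho s\,,\label{Xi}
\end{equation}
and $\{\Xi^2,\Xi^2\}=-\ri\tilde s\slashed Ps$. For the last relation in (\ref{Xi}), the Lorentz components of the left side are
\begin{equation}
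\ri s(\gamma_c\tilde s\gamma_d-\gamma_d\tilde s\gamma_c)s=\ri[M_c,M_d]s=-\ri\slashed\cR_{cd}\,s\,,
\end{equation}
where we used $U_{cd}\cS=0$. This also confirms that the bracket closes on $\mathfrak h$.

\subsection{Flat currents}

We supplement (\ref{bos}) by
\begin{equation}
W^1=-\ri zv\,\Xi^1\,,\qquad W^2=-\ri z^{-1}v\,\Xi^2\,.\label{WRR}
\end{equation}
These are the values that (\ref{B1}) assigns to the $\mathbb Z_4$ coset connection of \cite{BPR,CHZS}. On the invariant tensors $P_b$, $\Xi$ and their brackets, $\cD^1_a$ acts as $z^2[P_a,\cdot\,]$ and $\cD^2_a$ acts as $z^{-2}[P_a,\cdot\,]$. Moreover
\begin{equation}
F^1_{ab}=z^2v\,[P_a,P_b]\,,\qquad F^2_{ab}=-z^{-2}v\,[P_a,P_b]\,.
\end{equation}
This is (\ref{E1}). Equation (\ref{E2}) and its mirror follow from the first relation in (\ref{Xi}). Both sides of (\ref{E3}) are multiples of $\Delta\Xi=0$. By (\ref{Xi}) the left side of (\ref{E4}) is $v^2\varrho s$, which agrees with (\ref{rhs}).

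Finally, the Einstein equation (\ref{Einstein}) gives
\begin{equation}
Y_b\equiv[P^a,[P_a,P_b]]=-\mathrm{Ric}_b{}^aP_a=\tr(\gamma_bs\slashed P\tilde s)=\tr(\gamma_b\tilde s\slashed Ps)\,.
\end{equation}
So (\ref{E5}) and its mirror become
\begin{equation}
z^4v\,Y_b=(v+z^2v^2)\,Y_b\,,\qquad -z^{-4}v\,Y_b=(-v+z^{-2}v^2)\,Y_b\,,
\end{equation}
and both hold. By (I), \emph{the complete superstring has a flat connection $L(z)$, a Laurent polynomial in $z$, which reduces to (\ref{bos}) at $\theta=0$.} The parameter $z$ cannot be gauged away, since this is already impossible on bosonic solutions.

\subsection{Backgrounds without supersymmetry}

Conversely, let $\fg$ be any finite-dimensional Lie superalgebra whose even part contains $\mathfrak h\oplus\mathfrak p$. Suppose that $L(z)$ has the form (\ref{L}), is flat on shell, is holomorphic near $z=1$, and reduces to (\ref{bos}) at $\theta=0$.

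If $W|$ vanished identically, (\ref{E4}) and (\ref{rhs}) would give $\varrho s=0$. Since $\varrho_{01}$ is invertible, this means $s=0$, which contradicts (\ref{Einstein}). Hence $W|=(z-1)^m\xi+\dots$ for some $m\geq0$ and $\xi\neq0$.

At $z=1$ we have $V=0$, and $\cA^1=\cA^2$ is flat and can be gauged away locally. The leading orders of (\ref{E2}) and (\ref{E3}) are then $(\nabla_a+M_a)\xi=0$ and $\Delta\xi=0$. Any nonzero component of $\xi$ along $\fg$ is a Killing spinor, so the background is supersymmetric. This completes the proof of (II). The failure of a particular ansatz in non-supersymmetric backgrounds was observed in \cite{SW,STWZ}.

\section{Flat currents of the $AdS_3\times S^3$ superstrings with mixed flux}

Let spacetime be a ten-dimensional Lie group with a bi-invariant Lorentzian metric. Its generators obey $[t_a,t_b]=f_{ab}{}^ct_c$, and we assume $f_{abc}f^{abc}=0$. For $AdS_3\times S^3\times T^4$ this says that the two radii are equal. For $AdS_3\times S^3\times S^3\times S^1$ it is the usual relation $R_{AdS}^{-2}=R_1^{-2}+R_2^{-2}$. Define
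\begin{equation}
\Phi=\tfrac1{24}f_{abc}\gamma^{abc},\qquad\tau_a=-\tfrac14f_{abc}\gamma^{bc},\qquad K_{ab}=f_{acd}f_b{}^{cd}.
\end{equation}
The $\tau_a$ represent the $t_a$ on spinors and commute with $\Phi$. We have
\begin{align}
&\Phi^2=0\,,\qquad\{\Phi,\gamma_a\}=-\tau_a\,,\qquad\gamma^a\tau_a=-6\Phi\,,\nonumber\\
&\gamma^a\Phi\gamma_a=-4\Phi\,,\qquad\tr(\gamma_b\Phi\gamma_a\Phi)=-K_{ab}\,,\label{Phi}
\end{align}
where the first relation uses the Jacobi identity and $f_{abc}f^{abc}=0$.

The type IIB background has constant dilaton and
\begin{equation}
H_{abc}=qf_{abc}\,,\qquad s=\tilde s=r\Phi\,,\qquad q^2+4r^2=1\,.
\end{equation}
The last condition is (\ref{Einstein}), since $\mathrm{Ric}_{ab}=\frac14K_{ab}$. The dilaton and RR equations reduce to $\Phi^2=0$. Pure RR flux is $q=0$, and pure NSNS flux is $r=0$.

Adjoin to the $t_a$ odd generators $Q_\epsilon$, $\epsilon\in\mathrm{Im}\,\Phi$, with
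\begin{equation}
[t_a,Q_\epsilon]=Q_{\tau_a\epsilon}\,,\qquad\{Q_\epsilon,Q_\eta\}=\ri(\epsilon\gamma^a\eta)\,t_a\,.
\end{equation}
The only Jacobi identity that does not follow from covariance is
\begin{equation}
(\epsilon\gamma^a\epsilon)\,\tau_a\epsilon=-(\epsilon\gamma^a\epsilon)\,\Phi\gamma_a\epsilon=0\,,
\end{equation}
which holds by $\Phi\epsilon=0$ and the Fierz identity. We take this algebra as $\fg$. In the two cases above it is the complexification of $psu(1,1|2)\oplus u(1)^4$ or of $d(2,1;\alpha)\oplus u(1)$. The elements $\Xi^\alpha=\Phi^{\alpha\beta}Q_\beta$ satisfy
\begin{equation}
[t_a,\Xi]=-\tau_a\Xi=\Phi\gamma_a\Xi\,,\qquad\Phi\Xi=0\,,\qquad
\{\Xi,\Xi\}=-\ri\Phi\gamma^a\Phi\,t_a=\ri\tau^a\Phi\,t_a\,.\label{Xi2}
\end{equation}

In the left-invariant frame we set
\begin{align}
&\cA^i_a=(b_i+\tfrac12)\,t_a\,,\qquad b_1=\tfrac q2+z^2,\qquad b_2=-\tfrac q2+r^2z^{-2},\nonumber\\
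&W^1=-\ri zv\,\Xi\,,\qquad W^2=\ri rz^{-1}v\,\Xi\,,\qquad v\equiv b_1-b_2=q+z^2-r^2z^{-2}.\label{mixed}
\end{align}
On invariant $\fg$-valued tensors $\nabla_a$ acts as $-\frac12[t_a,\cdot\,]$, so $\cD^i_a$ acts as $b_i[t_a,\cdot\,]$. The curvatures are $F^i_{ab}=(b_i^2-\frac14)[t_a,t_b]$, that is
\begin{equation}
F^1_{ab}=z^2v\,[t_a,t_b]\,,\qquad F^2_{ab}=-r^2z^{-2}v\,[t_a,t_b]\,.
\end{equation}
We now check the five equations.

Equation (\ref{E1}) reads $z^2v-b_1v+\frac q2v=0$, which holds. Write $W^i=w_i\Xi$. Since $h_a=-\frac q2\tau_a$, equation (\ref{E2}) and its mirror read
\begin{equation}
(b_2+\tfrac q2)\,w_1+rw_2=0\,,\qquad(b_1-\tfrac q2)\,w_2+rw_1=0\,,
\end{equation}
and both hold. By (\ref{Phi}), every term of (\ref{E3}) is a multiple of $\Phi\Xi=0$.

For (\ref{E4}) we use $\nabla s=0$ and $\frac14\gamma^{cd}[t_c,t_d]=-\tau^at_a$. The right side is $-rv(b_1-b_2)\,\tau^a\Phi\,t_a$. The left side is $-w_1w_2\,\tau^a\Phi\,t_a$ by (\ref{Xi2}). They agree, because $w_1w_2=rv^2$.

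For (\ref{E5}) put $C_b=K_{ba}t^a$. Then
\begin{equation}
[t^a,[t_a,t_b]]=-C_b\,,\qquad f_b{}^{cd}[t_c,t_d]=C_b\,,\qquad(\gamma_b)_{\alpha\beta}\{\Xi^\alpha,\Xi^\beta\}=\ri C_b\,.
\end{equation}
The coefficients of $C_b$ in (\ref{E5}) and its mirror give
\begin{align}
-(q+z^2)\,z^2v&=-r^2v-z^2v^2,\nonumber\\
-(q-r^2z^{-2})\,r^2z^{-2}v&=r^2v-r^2z^{-2}v^2.
\end{align}
Both follow from the definition of $v$.

By (I), \emph{the fields (\ref{mixed}) extend to a family $L(z)$ that is flat on all solutions of the complete superstring, for every value of $q$.} At $\theta=0$ it is the usual Lax connection of the principal chiral model with a Wess-Zumino term. This proves (III).

\section{Discussions}

We have reduced the search for flat currents of the ten-dimensional GS string to five equations on ordinary spacetime, and solved them for two families of backgrounds. Higher orders in the fermions cause no trouble because $\cH^2_k$ vanishes for $k\geq5$. The same argument applies to any other solution of (\ref{E1})--(\ref{E5}), whether or not the background is symmetric.

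The authors of \cite{CHZS} raised the question whether $\kappa$-symmetry implies the existence of flat currents. For the class considered in section 4 we have a precise answer. The supergravity constraints, which ensure $\kappa$-symmetry, reduce flatness to the component equations. Those equations extend the standard bosonic currents exactly when the background is also supersymmetric.

Several questions remain. Our currents are given by the finite recursion (\ref{rec}), and we have no closed formula for them. We have not studied the Poisson brackets of the charges. By (\ref{offshell}), the curvature contains the fermionic field equations only through their contraction with $W$, as does the divergence of the Noether current. So we do not claim that flatness implies each equation of the non-coset fermions separately. Finally, we have not treated the backgrounds of \cite{W14,W15} that combine NSNS flux with $AdS_2$ or $S^2$ factors. For these it is now enough to solve (\ref{E1})--(\ref{E5}).

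\appendix
\section{Notation}

The metric is mostly plus. The $\gamma^a$ are symmetric $16\times16$ Weyl blocks obeying the Fierz identity $\gamma^a_{(\alpha\beta}(\gamma_a)_{\gamma)\delta}=0$, and $\tr1=16$. Brackets on indices have unit weight. For vectors, two-forms and $H$ we write
\begin{equation}
\slashed V=V_a\gamma^a,\qquad\slashed F=\tfrac14F_{ab}\gamma^{ab},\qquad\slashed H=H_{abc}\gamma^{abc}.
\end{equation}
A Lorentz generator $\cR$ acts by $\cR_{cd}V^d$ on vectors and by $\slashed\cR$ on spinors. Our $\cR$ is minus the curvature of \cite{W13,TW}, and our $\cS$ is one eighth of their RR bispinor. In (\ref{E4}) the anticommutator $\{W^{1\alpha},W^{2\hb}\}$ is regarded as a matrix of the same type as $s$. We use
\begin{align}
&\gamma^a\gamma^{(p)}\gamma_a=(-1)^p(10-2p)\gamma^{(p)},\qquad
\gamma^{cd}\gamma^{(p)}\gamma_{cd}=\big(10-(10-2p)^2\big)\gamma^{(p)},\nonumber\\
&\gamma^{cd}\gamma_d=9\gamma^c,\qquad 8\gamma^{cd}h_c\gamma_d=5\slashed H,\qquad
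\tr(\gamma_b\gamma_a\slashed F)=8F_{ab}\,,\nonumber\\
&\tr(h_a\gamma_b\gamma^a\slashed F)=H_{bcd}F^{cd},\qquad
\tr(\gamma_b\slashed H\slashed F)=\tr(\slashed H\gamma_b\slashed F)=-24H_{bcd}F^{cd},\label{gam}
\end{align}
where $\gamma^{(p)}$ is an antisymmetrized product of $p$ matrices.

\section{Derivation of the component equations}

We assume (\ref{con}) and use the $\fg$-valued parts of the Jacobi identities. Mirror images are understood throughout.

\paragraph{Three spinor derivatives.} These identities give $\gamma^a_{(\alpha\beta}F^1_{|a|\gamma)}=0$ and $\gamma^a_{\alpha\beta}F^1_{a\hat\gamma}=0$. As in super Yang-Mills theory, the first says that $F^1_{a\alpha}$ is $\gamma_a$ times a spinor. With (\ref{diff}) we get
\begin{align}
&\cD_AV_a=\ri(\gamma_aW)_A\,,\qquad F^1_{a\ha}=F^2_{a\alpha}=0\,,\nonumber\\
&F^1_{a\alpha}=-\ri(\gamma_aW^1)_\alpha\,,\qquad F^2_{a\ha}=\ri(\gamma_aW^2)_\ha\,.\label{B1}
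\end{align}

\paragraph{One vector and two spinor derivatives.} For either connection,
\begin{equation}
\ri\gamma^b_{AB}F_{ab}-T_{AB}{}^CF_{aC}+\cD_aF_{AB}=2(M_a)^C{}_{(A}F_{B)C}+2\cD_{(A}F_{|a|B)}\,.
\end{equation}
We apply this to $F^1$, using $F^1_{\ha\hb}=-\ri\slashed V_{\ha\hb}$. For $(A,B)=(\alpha,\beta)$ it reads
\begin{equation}
\gamma^b_{\alpha\beta}\,(F^1_{ab}-\chi^1\gamma_b\gamma_aW^1)=-2(\gamma_aX)_{(\alpha\beta)}\,,\qquad
X^\gamma{}_\alpha=\cD_\alpha W^{1\gamma}+\chi_\alpha W^{1\gamma}.
\end{equation}
Expanding $X$ in $1$, $\gamma^{cd}$ and $\gamma^{cdef}$ gives the first line below. The choices $(\alpha,\hb)$ and $(\ha,\hb)$ give the second and third lines:
\begin{align}
&\cD_\alpha W^{1\gamma}=-\tfrac14(\gamma^{cd})^\gamma{}_\alpha\,(F^1_{cd}+\chi^1\gamma_{cd}W^1)+\tfrac12\delta^\gamma_\alpha\,\chi^1W^1-\chi_\alpha W^{1\gamma},\label{B3}\\
&\cD_\hb W^{1\gamma}=(s\slashed V)^\gamma{}_\hb\,,\label{B4}\\
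&F^1_{ab}=\cD^1_aV_b-\tfrac12H_{abc}V^c,\qquad F^2_{ab}=-\cD^2_aV_b-\tfrac12H_{abc}V^c.\label{B5}
\end{align}
The last line contains (\ref{E1}), and it implies $\cD^i_{(a}V_{b)}=0$. The matrix $N^B{}_A=\cD_AW^B$ has the value
\begin{equation}
N|=\begin{pmatrix}-\slashed F^1&s\slashed V\\ \tilde s\slashed V&\slashed F^2\end{pmatrix}.\label{N}
\end{equation}

\paragraph{Two vector derivatives and one spinor derivative.} We need only
\begin{equation}
\cD_\alpha F^1_{ab}=2\ri\big(\gamma_{[b}\cD^1_{a]}W^1+h_{[a}\gamma_{b]}W^1\big)_\alpha\,.\label{B7}
\end{equation}

\paragraph{Equation (\ref{E2}).} Apply $\cD_\alpha$ to $\cD^2_{(a}V_{b)}=0$, and use (\ref{curv}) and (\ref{B1}). Since $h_{(a}\gamma_{b)}=\gamma_{(a}h_{b)}$, the result is $\gamma_{(a}Z_{b)}=0$, where
\begin{equation}
Z_a=\cD^2_aW^1+(M_aW)^1-\psi^1_{ab}V^b .
\end{equation}
Setting $a=b$ gives $Z_a=0$. At $\theta=0$ this is (\ref{E2}).

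\paragraph{Equation (\ref{E4}).} Apply $\cD_\hb$ to $Z_a=0$ and set $\theta=0$, where all fermionic background fields vanish. Using (\ref{susy}) and (\ref{B1}) we find
\begin{equation}
\big(\cD^2_aN+[M_a,N]-U_{ab}V^b\big)^{12}=\ri\{W^1,W^2\}\gamma_a\,.
\end{equation}
Insert (\ref{N}) and $U^{12}_{ab}=2(\nabla_{[a}s+h_{[a}s)\gamma_{b]}-2s\gamma_{[a}h_{b]}$. With $h_V=V^bh_b$, the left side becomes
\begin{equation}
s\gamma^b\cD^2_aV_b+\big(V^b\nabla_bs+(\slashed F^1+h_V)s\big)\gamma_a+s\gamma_a(\slashed F^2+h_V)\,.
\end{equation}
By (\ref{B5}), $\slashed F^1+h_V=\frac14\gamma^{cd}\cD^1_cV_d$ and $\slashed F^2+h_V=-\frac14\gamma^{cd}\cD^2_cV_d$. Moving $\gamma_a$ to the right in the last term cancels the first term. Removing $\gamma_a$ leaves (\ref{E4}).

\paragraph{Equation (\ref{E3}).} From now on $W$, $\chi$, $F$ and $\cD_a$ carry the label $1$. We omit terms quadratic in $\chi$, since they vanish at $\theta=0$ even after one more derivative. From (\ref{B3}) we have $\cD_\beta W^\beta=7\chi W$. Differentiating this and (\ref{B3}), with the help of (\ref{dchi}), (\ref{B7}) and (\ref{gam}), gives
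\begin{align}
\cD_\alpha\cD_\beta W^\beta&=\big(\tfrac{7\ri}2\slashed\partial\phi\,W-\tfrac{7\ri}{24}\slashed HW-7\slashed F\chi\big)_\alpha\,,\nonumber\\
\cD_\beta\cD_\alpha W^\beta&=\big(\tfrac{9\ri}2\slashed\cD W+\tfrac{5\ri}{16}\slashed HW-7\ri\,\slashed\partial\phi\,W-7\slashed F\chi\big)_\alpha\,.
\end{align}
By (\ref{alg}) and (\ref{curv}) their sum must equal $(\ri\slashed\cD W-7\slashed F\chi-\frac{\ri}8\slashed HW)_\alpha$. Therefore
\begin{equation}
\slashed\cD W-\slashed\partial\phi\,W+\tfrac1{24}\slashed HW+2\ri\slashed F\chi=0\,.\label{Dirac}
\end{equation}
Set $\theta=0$, substitute $\cD^1_a=\cD^2_a+[V_a,\cdot\,]$, and use (\ref{E2}). This gives (\ref{E3}).

\paragraph{Equation (\ref{E5}).} Apply $(\gamma_b)^{\alpha\beta}\cD_\beta$ to (\ref{Dirac}) and set $\theta=0$. There
\begin{equation}
\cD_\beta\cD_aW^\gamma=\big(-\cD_a\slashed F+\slashed Fh_a-s\slashed V\tilde s\gamma_a\big)^\gamma{}_\beta+\ri\{(\gamma_aW)_\beta,W^\gamma\}\,.
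\end{equation}
By (\ref{gam}), the four terms of (\ref{Dirac}) contribute respectively
\begin{align}
&-8\cD^aF_{ab}+H_{bcd}F^{cd}+8\tr(\gamma_bs\slashed V\tilde s)-8\ri(\gamma_b)_{\alpha\beta}\{W^\alpha,W^\beta\}\,,\nonumber\\
&8\,\partial^a\phi\,F_{ab}\,,\qquad H_{bcd}F^{cd},\qquad 8\,\partial^a\phi\,F_{ab}+2H_{bcd}F^{cd}.
\end{align}
Their sum vanishes, and dividing by $-8$ gives (\ref{E5}).

\begin{thebibliography}{99}
\bibitem{BPR} I.~Bena, J.~Polchinski and R.~Roiban, \emph{Hidden symmetries of the $AdS_5\times S^5$ superstring}, hep-th/0305116.
\bibitem{CHZS} B.~Chen, Y.-L.~He, P.~Zhang and X.-C.~Song, \emph{Flat currents of the Green-Schwarz superstrings in $AdS_5\times S^1$ and $AdS_3\times S^3$ backgrounds}, hep-th/0503089.
\bibitem{Young} C.~A.~S.~Young, \emph{Non-local charges, $\mathbb Z_m$ gradings and coset space actions}, hep-th/0503008.
\bibitem{ADMO} I.~Adam, A.~Dekel, L.~Mazzucato and Y.~Oz, \emph{Integrability of type II superstrings on Ramond-Ramond backgrounds in various dimensions}, hep-th/0702083.
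\bibitem{BSZ} A.~Babichenko, B.~Stefa\'nski and K.~Zarembo, \emph{Integrability and the $AdS_3/CFT_2$ correspondence}, arXiv:0912.1723.
\bibitem{CZ} A.~Cagnazzo and K.~Zarembo, \emph{B-field in $AdS_3/CFT_2$ correspondence and integrability}, arXiv:1209.4049.
\bibitem{SW} D.~Sorokin and L.~Wulff, \emph{Evidence for the classical integrability of the complete $AdS_4\times CP^3$ superstring}, arXiv:1009.3498.
\bibitem{STWZ} D.~Sorokin, A.~Tseytlin, L.~Wulff and K.~Zarembo, \emph{Superstrings in $AdS_2\times S^2\times T^6$}, arXiv:1104.1793.
\bibitem{SuW} P.~Sundin and L.~Wulff, \emph{Classical integrability and quantum aspects of the $AdS_3\times S^3\times S^3\times S^1$ superstring}, arXiv:1207.5531.
\bibitem{W14} L.~Wulff, \emph{Superisometries and integrability of superstrings}, arXiv:1402.3122.
\bibitem{CSW} A.~Cagnazzo, D.~Sorokin and L.~Wulff, \emph{More on integrable structures of superstrings in $AdS_4\times CP^3$ and $AdS_2\times S^2\times T^6$ superbackgrounds}, arXiv:1111.4197.
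\bibitem{W15} L.~Wulff, \emph{On integrability of strings on symmetric spaces}, arXiv:1505.03525.
\bibitem{Uv} D.~V.~Uvarov, \emph{Kaluza-Klein gauge and minimal integrable extension of $OSp(4|6)/(SO(1,3)\times U(3))$ sigma-model}, arXiv:1203.3041.
\bibitem{W13} L.~Wulff, \emph{The type II superstring to order $\theta^4$}, arXiv:1304.6422.
\bibitem{Mikh} A.~Mikhailov, \emph{Pure spinors in AdS and Lie algebra cohomology}, arXiv:1207.2441; \emph{A generalization of the Lax pair for the pure spinor superstring in $AdS_5\times S^5$}, arXiv:1303.2090.
\bibitem{Berk} N.~Berkovits, \emph{BRST cohomology and nonlocal conserved charges}, hep-th/0409159.
\bibitem{Witten} E.~Witten, \emph{Twistor-like transform in ten dimensions}, Nucl.\ Phys.\ B266 (1986) 245.
\bibitem{HS} J.~Harnad and S.~Shnider, \emph{Constraints and field equations for ten dimensional super Yang-Mills theory}, Commun.\ Math.\ Phys.\ 106 (1986) 183.
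\bibitem{CNT} M.~Cederwall, B.~E.~W.~Nilsson and D.~Tsimpis, \emph{Spinorial cohomology and maximally supersymmetric theories}, hep-th/0110069.
\bibitem{Ced} M.~Cederwall, \emph{Pure spinor superfields -- an overview}, arXiv:1307.1762.
\bibitem{TW} A.~A.~Tseytlin and L.~Wulff, \emph{Kappa-symmetry of superstring sigma model and generalized 10d supergravity equations}, arXiv:1605.04884.
\bibitem{GKR} A.~L.~Gorodentsev, A.~S.~Khoroshkin and A.~N.~Rudakov, \emph{On syzygies of highest weight orbits}, math/0602316.
\end{thebibliography}

\end{document}
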